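\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}

\let\bs\boldsymbol
\let\ol\overline
\newcommand{\n}{\bs{n}}
\newcommand{\z}{\bs{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dg}{\dagger}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Classical estimation of coarse-grained Gaussian boson sampling]{A weighted prism duality and the classical estimation of coarse-grained Gaussian boson sampling}
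\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\'adler, Israel, Schuld and Su identified the displaced Gaussian boson sampling (GBS) polynomial of a graph with the matching polynomial of its prism. They also proposed the related meta-orbit probabilities as statistics that a GBS device can estimate and a classical computer cannot. We extend their duality to arbitrary photon-number weights, so that it yields the meta-orbit probabilities themselves, and we turn it into an efficient algorithm. For a fixed photon cutoff per mode, every meta-orbit probability and every normalized coefficient of the displaced GBS polynomial can be estimated to additive error $\e$ in time polynomial in the number of modes, the number of photons and $1/\e$. For arbitrary cutoffs the dependence on the error is $(1/\e)^{O(\log\log(1/\e))}$. This holds for all complex edge weights and displacements, provided that the squeezing is bounded or the loss is a fixed positive fraction. The main tool is a dimension-free inequality for products of single-mode observables in Gaussian states. We also obtain algorithms for the finer orbit probabilities.
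\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Gaussian boson sampling (GBS)~\cite{hamilton,kruse}, one counts the photons in each mode of an $M$-mode Gaussian state and records a \emph{click pattern} $\n=(n_1,\dots,n_M)$. As in boson sampling~\cite{aa}, producing such patterns is believed to be classically hard. An individual pattern is usually too rare to be observed twice, and so applications group the patterns. An \emph{orbit} consists of the permutations of one pattern. A \emph{meta-orbit} consists of all patterns with a given total $N$ and a given largest entry $n$. When the state encodes a graph, the probabilities of these events are graph invariants~\cite{iso}, and they are the features of the GBS graph kernel~\cite{kernel}.

Br\'adler, Israel, Schuld and Su~\cite{biss} collected orbit probabilities into the \emph{displaced GBS} (DGBS) polynomial of a graph $G$. Their main result is a duality between this polynomial and the matching polynomial of the prism $G\,\square\,P_2(x)$. It has two limitations. With collisions, the coefficients carry combinatorial weights, so they are not the meta-orbit probabilities. Moreover, the dual side is evaluated in exponential time. The same authors gave evidence that meta-orbits are accessible to the device but classically intractable, and left the question open.

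Several classical algorithms have appeared since. For nonnegative graphs, Anand et al.~\cite{anand} use the prism to sample the undisplaced collision-free distribution in polynomial time, and a recent preprint approximates the number of perfect matchings of every graph~\cite{openai}. Both rely on positivity. For general Gaussian states, one can estimate statistics that are linear in $\n$~\cite{vibronic,seron}, but the nonlinear case is left open in~\cite{seron}. Lim and Oh~\cite{limoh} treat product observables of polynomial Hilbert--Schmidt norm, whereas the projector onto $\max_i n_i\le n$ has norm $(n+1)^{M/2}$. The closest result is due to Dou et al.~\cite{dou}. They estimate general functions of $\n$ for bounded squeezing and a \emph{Haar-random} interferometer, and leave worst-case interferometers open. The interferometer that encodes a given graph is not random.

Here we treat the worst case. In Section~\ref{sec:duality} we extend the duality to arbitrary weights on the photon number of each mode, and we derive a reduced prism that describes a few modes at a time. In Section~\ref{sec:ineq} we prove an inequality for photon counts whose constants do not depend on the number of modes, the displacement or the cutoff. Section~\ref{sec:meta} contains our main result, Theorem~\ref{thm:main}. It estimates meta-orbit probabilities and normalized DGBS coefficients to additive error $\e$ in time
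\[
\poly(M,N)\,\big(2+\min\{n,L\}\big)^{O(L)},\qquad L=\ln(1/\e).
\]
The state may be any Gaussian state with bounded squeezing, or any Gaussian state at all after a fixed loss. For a fixed cutoff $n$, this rules out the superpolynomial advantage suggested in~\cite{biss} at the accuracy that sampling provides.

Section~\ref{sec:orbits} goes on to orbits with bounded entries. We estimate them in polynomial time if they have logarithmically many collisions, and in quasi-polynomial time, with any number of collisions, if there is a fixed loss.

Our starting point comes from work on shallow qubit circuits~\cite{bgl,coudron}: either an event is negligible, or few sites are expected to violate it. Those algorithms use light cones, which a Gaussian state does not have. We replace them by the inequality of Section~\ref{sec:ineq} and by a second-moment bound for Knuth's sequential estimator~\cite{knuth}.

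\section{Notation, preliminaries and previous results}\label{sec:prelim}

Let $\rho$ be an $M$-mode Gaussian state with covariance matrix $\sigma$, normalized so that the vacuum has $\sigma=\I/2$. We write $p(\n)$ for its photon-number distribution, $\E$ for expectation under $p$, and $|\n|=\sum_in_i$. With $\bs\gamma=(\bs\beta,\bs\beta')\in\mathbb C^{2M}$, the Fock matrix elements satisfy~\cite{kruse,quesada}
\begin{equation}\label{eq:gen}
\sum_{\bs a,\bs b}\av{\bs a|\rho|\bs b}\frac{\bs\beta^{\bs a}\bs\beta'^{\,\bs b}}{\sqrt{\bs a!\,\bs b!}}
=p(\bs0)\,e^{\frac12\bs\gamma^\top C\bs\gamma+\z^\top\bs\gamma}.
\end{equation}
The symmetric matrix $C$, the vector $\z$ and the vacuum probability $p(\bs0)$ are computed from $\sigma$ and the mean by a matrix inversion and a determinant. The pure encoding of a graph with complex adjacency matrix $A$ has $C=cA\oplus c\ol A$, where $c\|A\|<1$.

The signless matching polynomial $\mu^+_G(\z)$ of an edge-weighted graph is the sum, over all matchings, of the product of the weights of the matched edges and the weights $z_u$ of the unmatched vertices. For $\bs r\in\mathbb Z_{\ge0}^{2M}$, let $G(\bs r)$ have $r_u$ copies of each index $u$, each of weight $z_u$. Distinct vertices that are copies of $u$ and $v$ are joined with weight $C_{uv}$. The matching polynomial $\mu^+(\bs r)$ of $G(\bs r)$ is the derivative $\p^{\bs r}$ at $\bs\gamma=0$ of the exponential in~\eqref{eq:gen}. Hence
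\begin{equation}\label{eq:fock}
\av{\bs a|\rho|\bs b}=\frac{p(\bs0)\,\mu^+(\bs a,\bs b)}{\sqrt{\bs a!\,\bs b!}},\qquad
\mu^+(\bs r+\bs e_u)=z_u\,\mu^+(\bs r)+\sum_vC_{uv}r_v\,\mu^+(\bs r-\bs e_v).
\end{equation}

\begin{defi}
Let $f=(f_1,\dots,f_M)$ be functions on $\mathbb Z_{\ge0}$ that vanish above a cutoff $n$. Their \emph{weighted coarse-grained statistic} is
\[
P_f(N)=\E\Big[\one(|\n|=N)\prod_{i=1}^Mf_i(n_i)\Big].
\]
\end{defi}

If every $f_i$ equals $1$ on $\{0,\dots,n\}$, then $P_f(N)$ is the probability that $|\n|=N$ and $\max_in_i\le n$. The probability of the meta-orbit $\{N,\Delta_n\}$ of~\cite{biss} is the difference of these values at cutoffs $n$ and $n-1$. The pure and mixed DGBS polynomials of~\cite{biss} with cutoff $n$, that is, those of $G\times\ol K_n$, have as the coefficient of $x^{nM-N}$
\begin{equation}\label{eq:dgbs}
\sum_{|\n|=N}\mu^+(\n,\n)\prod_i\binom n{n_i}=\frac{n^N}{p(\bs0)}\,P_f(N),\qquad f_i(j)=\frac{n!}{(n-j)!\,n^j}\in[0,1].
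\end{equation}
We call this $P_f(N)$ the \emph{normalized} coefficient.

\begin{defi}
Let $K\ge1$. A Gaussian state is \emph{$K$-bounded} if $\sigma\le K\I/2$. It is \emph{$K$-admissible} if we are given the covariance matrix $\sigma_0\le\sigma$ of a $K$-bounded state. There is no condition on the mean.
\end{defi}

An admissible state is an average of $K$-bounded states, obtained by applying a random Gaussian displacement of covariance $\sigma-\sigma_0$. The pure encoding is $K$-bounded with $K=(1+c\|A\|)/(1-c\|A\|)$. Displacements, interferometers and loss all preserve $K$-boundedness. The next lemma is a form of the decomposition used in~\cite{ohloss}.

\begin{lem}\label{lem:loss}
Any Gaussian state that has passed through loss of transmissivity at most $\eta<1$ in every mode is $(1-\eta)^{-1}$-admissible.
\end{lem}
\begin{proof}
Factoring out a uniform loss gives $\sigma=\eta\sigma_1+(1-\eta)\I/2$ for a valid covariance matrix $\sigma_1$. By the Williamson and Bloch--Messiah decompositions, $2\sigma_1\ge O\bigoplus_j\operatorname{diag}(s_j,1/s_j)\,O^\top$, with $O$ orthogonal symplectic and $0<s_j\le1$. Put $t_j=\eta s_j+1-\eta\in[1-\eta,1]$. Convexity gives $1/t_j\le\eta/s_j+1-\eta$, so we may take $2\sigma_0=O\bigoplus_j\operatorname{diag}(t_j,1/t_j)\,O^\top$.
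\end{proof}

Time is counted in exact operations on real numbers, including elementary functions, standard matrix decompositions, and uniform or normal random draws. Throughout,
\[
0<\e\le\tfrac14,\qquad L=\ln(1/\e),\qquad \la=\frac1{2K^2+1}.
\]
Constants in $O(\cdot)$ may depend on $K$, but the degree of $\poly(\cdot)$ does not. To \emph{estimate} a number means to output it within $\e$ with probability at least $2/3$. Taking medians boosts this probability as usual.

\section{The duality for arbitrary weights}\label{sec:duality}

\subsection{The weighted prism}

The combinatorial weights in~\eqref{eq:dgbs} arise because all rungs of the prism have the same weight. Unequal rungs can produce any weights we like. Assume that no $f_i$ is identically zero, and factor
\begin{equation}\label{eq:factor}
\sum_jf_i(j)\frac{y^j}{j!}=c_i\prod_{l=1}^{d_i}(y+x_{il}).
\end{equation}
Let $G_f(x)$ be the graph $G(\bs d,\bs d)$ with $x\,x_{il}$ added to the weight of the \emph{rung} that joins the $l$-th copies of $i$ and $M+i$.

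\begin{thm}\label{thm:duality}
For every Gaussian state,
\[
\sum_NP_f(N)\,x^{|\bs d|-N}=p(\bs0)\Big(\prod_ic_i\Big)\,\mu^+_{G_f(x)}(\z).
\]
\end{thm}
\begin{proof}
Expand the matching polynomial according to the set of rungs that are matched using their added weight. Suppose that this set contains $d_i-n_i$ rungs of mode $i$. The remaining graph is then $G(\n,\n)$. The sum over such sets of the products of the added weights is
\[
\prod_ix^{d_i-n_i}e_{d_i-n_i}(x_{i1},\dots,x_{id_i}),
\]
where $e_m$ is the elementary symmetric polynomial. By~\eqref{eq:factor}, $c_ie_{d_i-n_i}=f_i(n_i)/n_i!$. Finally, $p(\bs0)\mu^+(\n,\n)/\n!=p(\n)$ by~\eqref{eq:fock}.
\end{proof}

\begin{exa}
For $f_i(j)=n!/(n-j)!$, the polynomial~\eqref{eq:factor} is $(y+1)^n$, and we recover the pure and mixed dualities of~\cite{biss}. For meta-orbits, the $-x_{il}$ are the zeros of the truncated exponential series. For instance, cutoff $2$ calls for the rung weights $(1\pm\sqrt{-1})\,x$.
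\end{exa}

\subsection{The reduced prism}

Modes that carry the weight $w^{n_i}$ can be eliminated in closed form. Let $S$ be a set of modes and $T$ its complement. Split $C$ and $\z$ accordingly, and let $X=\left[\begin{smallmatrix}0&\I\\\I&0\end{smallmatrix}\right]$ act on the $2|T|$ indices of $T$.

\begin{lem}\label{lem:reduce}
As a power series in $w$, the operator $\tr_T[w^{|\hat\n_T|}\rho]$ satisfies~\eqref{eq:gen} and~\eqref{eq:fock} with $C$, $\z$ and $p(\bs0)$ replaced by
\[
C_{SS}+C_{ST}\Gamma C_{TS},\qquad \z_S+C_{ST}\Gamma\z_T,\qquad
\frac{p(\bs0)\,e^{\frac12\z_T^\top\Gamma\z_T}}{\sqrt{\det(\I-wXC_{TT})}},
\]
where $\Gamma=w(X-wC_{TT})^{-1}$.
\end{lem}
\begin{proof}
The weighted partial trace acts on~\eqref{eq:gen} as $\exp(w\sum_{i\in T}\p_{\beta_i}\p_{\beta_i'})$, followed by setting $\bs\gamma_T=0$. This is the formal Gaussian average over $\bs\gamma_T$ with covariance $wX$. Completing the square gives the claim.
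\end{proof}

\begin{lem}\label{lem:local}
Let $\rho$ be $K$-bounded and $|S|\le k$. For $i\in S$, let $f_i$ vanish above $n$ and satisfy $|f_i|\le1$. Then the two numbers
\[
\E\prod_{i\in S}f_i(n_i),\qquad \E\Big[\one(|\n|=N)\prod_{i\in S}f_i(n_i)\Big]
\]
can be computed
\begin{enumerate}
\item[(a)] exactly, in time $(n+2)^{O(k)}\poly(M,N,n)$;
\item[(b)] within $(4M)^{-2k}$, in time $(\log_24M)^{O(k)}\poly(M,N,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
We treat the second number, which is the coefficient of $w^N$ in $\E[w^{|\n|}\prod_Sf_i(n_i)]$. For the first, apply the same argument to the marginal state on $S$ with $w=1$.

(a) Work modulo $w^{N+1}$. Lemma~\ref{lem:reduce} and the recurrence~\eqref{eq:fock} give all the required matrix elements from a table with at most $(n+1)^{2k}$ entries.

(b) Let $D=\bigotimes_{i\in S}D_i$ be the displacement by the mean of the modes in $S$, and put $\rho_1=D^\dg\rho D$. Let $\Pi$ project onto $|\n_S|\le J$. The marginal of $\rho_1$ on $S$ is centred. Its photon-number generating function at $s=1+1/K$ is therefore
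\[
\det\big(\I-(s-1)(\sigma_S-\I/2)\big)^{-1/2}\le2^k,
\]
and so $\tr\rho_1(1-\Pi)\le2^ks^{-J}$. By Cauchy--Schwarz, $\|\rho_1-\Pi\rho_1\Pi\|_1\le2\sqrt{\tr\rho_1(1-\Pi)}$. Our observable has norm at most one. Hence, for some $J=O(k\log_24M)$, replacing $\rho_1$ by $\Pi\rho_1\Pi$ changes the answer by at most $(4M)^{-2k}$.

The modified answer is the coefficient of $w^N$ in
\[
\sum_{|\bs a|,|\bs b|\le J}\av{\bs a|\tr_T[w^{|\hat\n_T|}\rho_1]|\bs b}\prod_{i\in S}\sum_{j\le n}f_i(j)\,w^j\av{b_i|D_i^\dg|j}\av{j|D_i|a_i}.
\]
There are at most $\binom{J+k}k^2=(\log_24M)^{O(k)}$ pairs $(\bs a,\bs b)$. The first factor is tabulated as in (a), and the matrix elements of $D_i$ are explicit finite sums.
\end{proof}

\section{An inequality for photon counts}\label{sec:ineq}

We now show that the modes of a bounded Gaussian state obey Chernoff-type bounds, however they are coupled. The classical model is the improved H\"older inequality for correlated Gaussian vectors~\cite{cdp}. The proof adapts the heat-flow method~\cite{cll}, which has been applied to bosonic entropy inequalities in~\cite{dpt}. We apply it to the resolvent, whose derivatives remain simple for noncommuting operators.

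\begin{thm}\label{thm:ineq}
Let $\rho$ be $K$-bounded, and let $h_i:\mathbb Z_{\ge0}\to[1+K^2,\infty)$ be bounded functions. Then
\[
\E\prod_{i=1}^M\Big(1-\frac1{h_i(n_i)}\Big)\le\prod_{i=1}^M\Big(1-\frac1{\E\,h_i(n_i)}\Big).
\]
\end{thm}
\begin{proof}
By bounded convergence, we may assume that each $h_i$ is eventually constant. Put $\kappa=K^2$ and $\av{Y}=\tr\rho Y$.

\emph{Step 1: thermal marginals.} By the uncertainty relation, each single-mode covariance matrix has its eigenvalues in $[1/(2K),K/2]$. A displacement and a single-mode symplectic map of squared norm at most $K$ therefore make the marginal thermal, say with mean photon number $\nu_i$. Apply these local unitaries to $\rho$ and to the operators $h_i(\hat n_i)$, and call the resulting operators $H_i\ge1+\kappa$. The new state is centred and $\kappa$-bounded. Thus the matrices $\Theta_{ij}=\av{a_i^\dg a_j}$ and $\Xi_{ij}=\av{a_ia_j}$ satisfy
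\begin{equation}\label{eq:normal}
\Theta_{ii}=\nu_i,\qquad\Xi_{ii}=0,\qquad0\le\Theta\le\tfrac12(\kappa-1)\I.
\end{equation}

\emph{Step 2: the single-mode semigroup.} Call a single-mode operator \emph{Schwartz} if its Fock matrix elements decay faster than every power. Equivalently, it is an integral of the Weyl operators $D(\xi)=e^{\xi a^\dg-\bar\xi a}$ against a Schwartz function~\cite{kkw}. Let $\mathcal A$ be the algebra of scalars plus Schwartz operators. It is invariant under Gaussian unitaries, so it contains each $H_i$. It also contains the inverse of each of its positive invertible elements $t+Y$, because
\[
(t+Y)^{-1}=t^{-1}-t^{-2}Y+t^{-2}Y(t+Y)^{-1}Y.
\]

For $H\in\mathcal A$ and $\nu\ge0$, define
\[
\p H=[a,H],\qquad\pb H=[H,a^\dg],\qquad
\Lc H=-\tfrac12\big(a^\dg\,\p H+(\pb H)\,a\big)+\nu\,\p\pb H.
\]
All three are Schwartz operators, and $(\p H)^\dg=\pb H$ for self-adjoint $H$. The map $\Lc$ generates the thermal loss channel in the Heisenberg picture. This is the positive unital semigroup
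\[
P_sD(\xi)=e^{-(\nu+1/2)(1-e^{-s})|\xi|^2}D(e^{-s/2}\xi).
\]
The formula shows that $P_sH$ stays in $\mathcal A$ and is norm-differentiable in $s$, with derivative $\Lc P_sH$. It also shows that $P_sH$ converges strongly, as $s\to\infty$, to the thermal mean of $H$. Expanding the commutators gives the product rule
\begin{equation}\label{eq:leibniz}
\Lc(HR)=(\Lc H)R+H\Lc R+(1+\nu)\,\pb H\,\p R+\nu\,\p H\,\pb R.
\end{equation}
A subscript $i$ will mean that these maps act on mode $i$, with $\nu=\nu_i$.

\emph{Step 3: the correlations.} Let $Q=\bigotimes_iQ_i$, with each $Q_i\in\mathcal A$ positive and invertible. Define Hilbert--Schmidt operators and their weighted squared norms by
\begin{gather*}
u_i=Q^{-1/2}(\p_iQ)\rho^{1/2},\qquad u_i'=Q^{-1/2}(\pb_iQ)\rho^{1/2},\\
U=\sum_i\|u_i\|^2,\qquad V=\sum_i\nu_i\|u_i'\|^2,
\end{gather*}
where the inner product is $(Y,Z)=\tr Y^\dg Z$. We claim that
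\begin{equation}\label{eq:cross}
-\sum_i\av{\Lc_iQ}\le\kappa\,(U+V).
\end{equation}

Differentiate the identity $\av{e^{\bs s\cdot\bs a^\dg}e^{\bs t\cdot\bs a}}=\exp(\frac12\bs s^\top\ol\Xi\bs s+\bs s^\top\Theta\bs t+\frac12\bs t^\top\Xi\bs t)$ in $s_i$ and in $t_i$. For a Weyl operator $Y$ this gives
\begin{align*}
\av{a_i^\dg Y}&=\sum_j\big(\ol\Xi_{ij}\av{\p_jY}+\Theta_{ij}\av{\pb_jY}\big),\\
\av{Ya_i}&=\sum_j\big(\Theta_{ji}\av{\p_jY}+\Xi_{ij}\av{\pb_jY}\big).
\end{align*}
By integration, the same identities hold for tensor products of elements of $\mathcal A$. Apply them to $Y=\p_iQ$ and $Y=\pb_iQ$, respectively. The terms with $j=i$ cancel by~\eqref{eq:normal}, leaving
\[
-\sum_i\av{\Lc_iQ}=\re\sum_{i\ne j}\Xi_{ij}\av{\pb_i\pb_jQ}+V',\qquad V'=\sum_{i\ne j}\Theta_{ij}\av{\p_i\pb_jQ}.
\]

Operators on different modes commute. So for $i\ne j$,
\[
\av{\pb_i\pb_jQ}=(u_i,u_j'),\qquad\av{\p_i\pb_jQ}=(u_i',u_j')=(u_j,u_i).
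\]
The last expression gives $V'\le\|\Theta\|U$. Now consider the vectors
\[
x=\sum_ia_i^\dg\rho^{1/2}\otimes u_i,\qquad y=\sum_ja_j\rho^{1/2}\otimes u_j'.
\]
They satisfy
\[
(x,y)=\sum_{i\ne j}\Xi_{ij}(u_i,u_j'),\qquad\|x\|^2\le(1+\|\Theta\|)U,\qquad\|y\|^2=V+V'.
\]
Therefore
\[
-\sum_i\av{\Lc_iQ}\le\tfrac12\|x\|^2+\tfrac12\|y\|^2+V'\le\big(\tfrac12+2\|\Theta\|\big)U+\tfrac12V,
\]
and~\eqref{eq:cross} follows from~\eqref{eq:normal}.

\emph{Step 4: monotonicity.} Let $H_i(s)=P_sH_i\ge1+\kappa$ and $Q_i(s)=1-H_i(s)^{-1}$. We drop the index for a moment and write $R=H^{-1}$, so that $\dot Q=R(\Lc H)R$. Use~\eqref{eq:leibniz} with $\Lc(HR)=0$, together with $R\,\p H=-(\p R)H$ and $R\,\pb H=-(\pb R)H$. This gives
\[
\dot Q=\Lc Q+(1+\nu)\,(\pb Q)H(\p Q)+\nu\,(\p Q)H(\pb Q).
\]
Moreover, $H\ge\kappa Q^{-1}$, because $Q^{-1}=H/(H-1)$ and $H-1\ge\kappa$.

Tensor this identity with the remaining positive factors, take expectations, and sum over the modes. By~\eqref{eq:cross},
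\[
\frac{d}{ds}\Big\langle\bigotimes_iQ_i(s)\Big\rangle\ge\sum_i\av{\Lc_iQ}+\kappa(U+V)\ge0.
\]
At $s=0$ the expectation is the left side of the theorem. As $s\to\infty$, each $Q_i(s)$ converges boundedly and strongly to the scalar $1-1/\av{H_i}$, which gives the right side.
\end{proof}

\begin{cor}\label{cor:chernoff}
Let $\rho$ be $K$-bounded.
\begin{enumerate}
\item[(a)] If $v_i=v_i(n_i)\in[0,1]$ and $\bar v=\sum_i\E v_i$, then
\[
\E\prod_i(1-\la v_i)\le e^{-\la\bar v/2},\qquad\E\prod_i(1+\la v_i/2)\le e^{\la\bar v}.
\]
\item[(b)] If $Z_i=Z_i(n_i)\in[-\la/2,\la/2]$, then
\[
\E\prod_i(1+Z_i)\le\exp\sum_i\Big(\E Z_i+\frac2\la\,\E Z_i^2\Big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $-\la\le Z_i\le\la/2$. Put $h_0=2(1+K^2)=1+1/\la$ and $h_i=h_0\la/(\la-Z_i)$, so that $h_i\ge1+K^2$. Then $1-1/h_i=(1-1/h_0)(1+Z_i)$. The tangent to the concave function $1-1/h$ at $h_0$ gives
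\[
1-\frac1{\E h_i}\le\Big(1-\frac1{h_0}\Big)\Big(1+\E\frac{\la Z_i}{\la-Z_i}\Big).
\]
Theorem~\ref{thm:ineq} now yields
\[
\E\prod_i(1+Z_i)\le\exp\sum_i\E\frac{\la Z_i}{\la-Z_i}.
\]
For (a), take $Z_i=-\la v_i$ and $Z_i=\la v_i/2$. For (b), use $\la Z/(\la-Z)=Z+Z^2/(\la-Z)$.
\end{proof}

\section{Classical estimation of meta-orbits and DGBS coefficients}\label{sec:meta}

Write $v_i=1-f_i(n_i)$. For meta-orbits, $v_i$ indicates that mode $i$ exceeds the cutoff. We expand $\prod_i(1-v_i)$ in terms that involve few modes, and then sample those terms.

\subsection{Truncating inclusion--exclusion}

The plain truncated series need not be accurate, so we use its Euler summation.

\begin{lem}\label{lem:euler}
For $\delta>0$ and $k\ge0$, there are efficiently computable numbers $\gamma_0,\dots,\gamma_k\in[0,1]$ such that every finite tuple $\bs v$ with entries in $[0,1]$ satisfies
\[
\Big|\prod_i(1-v_i)-\sum_{m=0}^k(-1)^m\gamma_me_m(\bs v)\Big|\le\frac1{\delta(1+\delta)^k}\prod_i(1+\delta v_i).
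\]
\end{lem}
\begin{proof}
Let $r=1+\delta$ and $s(y)=(1-ry)/(1-y/r)$. Then $|s(y)|\le r$ for $|y|\le1$, and $s(1/r)=0$. Consider
\[
g(y)=\prod_i\big(1-v_i+v_is(y)\big)=\sum_m(-1)^m(1-s(y))^me_m(\bs v).
\]
This function is bounded by $\prod_i(1+\delta v_i)$ on the unit disc, and $g(1/r)=\prod_i(1-v_i)$. By Cauchy's estimate, its Taylor polynomial of degree $k$ has the stated error at $y=1/r$.

The series $1-s(y)=(r-1/r)y/(1-y/r)$ has nonnegative coefficients and no constant term, and it equals $1$ at $y=1/r$. Let $\gamma_m$ be the value at $1/r$ of the degree-$k$ truncation of $(1-s(y))^m$. Then $\gamma_m\in[0,1]$, and $\gamma_m=0$ for $m>k$.
\end{proof}

\subsection{Sampling the terms}

Enumerating all sets of $k$ modes would cost $M^k$. We grow one random set at a time instead, as in Knuth's estimator~\cite{knuth}. The following bound needs no assumption on the correlations.

\begin{lem}\label{lem:knuth}
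Let $\omega_1,\dots,\omega_M$ be bounded positive random variables. Put $\Omega=\sum_i\omega_i$ and $F(S)=\E\prod_{i\in S}\omega_i$, and let $1\le m\le M$. Suppose that, on sets of size at most $m$, we can evaluate functions $\widetilde F$ and $\Phi$ with $F/2\le\widetilde F\le2F$ and $|\Phi|\le BF$. Then at most $mM+1$ evaluations produce a random variable $Z$ with
\[
\E Z=\sum_{|S|=m}\Phi(S),\qquad\E|Z|^2\le4^mB^2\,\frac{\E\,\Omega^{2m}}{(m!)^2}.
\]
\end{lem}
\begin{proof}
Start with $S_0=\emptyset$. Given $S_t$, add an element $j\notin S_t$ with probability proportional to $\widetilde F(S_t\cup\{j\})$. Let $q$ be the probability of the resulting sequence of $m$ choices, and output $Z=\Phi(S_m)/(m!\,q)$. Each $m$-set arises from $m!$ sequences, which gives the mean.

Put $\Lambda(S)=\sum_{j\notin S}F(S\cup\{j\})/F(S)$. The choice at step $t$ has probability at least $F(S_{t+1})/(4F(S_t)\Lambda(S_t))$. Hence $q\ge4^{-m}F(S_m)/\prod_{t<m}\Lambda(S_t)$. Summing over sequences and using the inequality of arithmetic and geometric means, we get
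\begin{equation}\label{eq:second}
(m!)^2\,\E|Z|^2\le4^mB^2\,\frac1m\sum_{t=0}^{m-1}\ \sum_{\text{sequences}}F(S_m)\,\Lambda(S_t)^m.
\end{equation}

Let $\E_S$ denote expectation under the density $\prod_{i\in S}\omega_i/F(S)$. Then $\Lambda(S)\le\E_S\Omega$. Fix $t$ and the first $t$ choices. The sum of $F(S_m)$ over all continuations is at most $F(S_t)\,\E_{S_t}\Omega^{m-t}$. By Jensen's inequality,
\[
(\E_{S_t}\Omega)^m\ \E_{S_t}\Omega^{m-t}\le\E_{S_t}\Omega^{2m-t}.
\]
Summing over the first $t$ choices, we find that the inner sum in~\eqref{eq:second} is at most $\E[\Omega^t\,\Omega^{2m-t}]=\E\,\Omega^{2m}$.
\end{proof}

We will always take $\omega_i=v_i+1/M$, so that $\Omega=1+\sum_iv_i$. For a $K$-bounded state, the bound $e^{\la v/4}\le1+\la v/2$ and Corollary~\ref{cor:chernoff}(a) give $\E e^{\la\Omega/4}\le2e^{\la\bar v}$. Since $\Omega^{2m}\le(2m)!\,(4/\la)^{2m}e^{\la\Omega/4}$ and $(2m)!\le4^m(m!)^2$, the estimator satisfies
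\begin{equation}\label{eq:variance}
\E|Z|^2\le2B^2e^{\la\bar v}(16/\la)^{2m}.
\end{equation}

\subsection{The main result}

\begin{thm}\label{thm:main}
Fix $K$. Given a $K$-admissible Gaussian state, an integer $N$, and weights $f_i$ with values in $[0,1]$ and cutoff $n$, a classical algorithm estimates $P_f(N)$ to additive error $\e$ in time
\[
\poly(M,N)\,\big(2+\min\{n,L\}\big)^{O(L)}.
\]
\end{thm}
\begin{proof}
We may assume that $n\le N$. It suffices to treat $K$-bounded states. Indeed, for an admissible state we draw $O(\e^{-2})$ displacements, estimate each resulting $P_f(N)$ within $\e/2$ with boosted success probability, and average.

Let $v_i=1-f_i(n_i)$, and compute $\bar v$ exactly from the single-mode marginals. By Corollary~\ref{cor:chernoff}(a),
\[
0\le P_f(N)\le\E\prod_i(1-\la v_i)\le e^{-\la\bar v/2}.
\]
If the right side is at most $\e$, we output $0$. From now on, $e^{\la\bar v}<\e^{-2}$.

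Set $\delta=\la/2$. Choose $k=O(L)$ so that both $\delta^{-1}(1+\delta)^{-k}\e^{-2}$ and $2^{-k}$ are at most $\e/3$. Lemma~\ref{lem:euler} and Corollary~\ref{cor:chernoff}(a) give
\begin{equation}\label{eq:trunc}
\Big|P_f(N)-\sum_{m=0}^k(-1)^m\gamma_m\sum_{|S|=m}\Phi_0(S)\Big|\le\frac\e3,
\qquad\Phi_0(S)=\E\Big[\one(|\n|=N)\prod_{i\in S}v_i\Big].
\end{equation}

Let $\omega_i=v_i+1/M$. For $|S|\le k$ we have $0\le\Phi_0(S)\le F(S)$ and $F(S)\ge M^{-k}$. Both $\Phi_0(S)$ and $F(S)$ expand into at most $2^k$ of the quantities in Lemma~\ref{lem:local}, with coefficients of modulus at most $2^k$. Using the cheaper of its two methods, we obtain deterministic approximations $\Phi$ and $\widetilde F$ with errors at most $(4M)^{-k}\le F(S)/4$. Thus Lemma~\ref{lem:knuth} applies with $B=2$. There are at most $(2M)^k$ sets in~\eqref{eq:trunc}, so replacing $\Phi_0$ by $\Phi$ changes the sum by at most $2^{-k}\le\e/3$.

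The term $m=0$ is evaluated directly, and the terms with $m>M$ vanish. For every other $m\le k$, the second moment~\eqref{eq:variance} is $\e^{-O(1)}$. By Chebyshev's inequality, $\e^{-O(1)}$ runs estimate $\sum_{|S|=m}\Phi(S)$ within $\e/(3k)$, with failure probability at most $1/(3k)$. Since $0\le\gamma_m\le1$, the total error is at most $\e$ with probability at least $2/3$.

Each run uses at most $kM+1$ evaluations, and each evaluation costs
\[
\poly(M,N)\,\min\{n+2,\log_24M\}^{O(L)}.
\]
Finally, the inequality $x^j\le j!\,e^x$ gives $(\log_24M)^j\le4M(2j)^j$. Taking $j=O(L)$ yields the stated time.
\end{proof}

\begin{cor}\label{cor:meta}
Suppose that the squeezing is bounded, or that every mode has transmissivity at most a fixed $\eta<1$. Then, for all complex edge weights and displacements, every meta-orbit probability and every normalized DGBS coefficient can be estimated to additive error $\e$
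\begin{enumerate}
\item[(a)] in time $\poly(M,N)\,(1/\e)^{O(1)}$, for each fixed cutoff;
\item[(b)] in time $\poly(M,N)\,(1/\e)^{O(\log\log(1/\e))}$, uniformly over all cutoffs.
\end{enumerate}
In the lossy case, the constants depend on $\eta$ and not on the squeezing.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to the weights given in Section~\ref{sec:prelim}, using Lemma~\ref{lem:loss} in the lossy case.
\end{proof}

A device that takes $T$ samples estimates these numbers to an accuracy that is inverse polynomial in $T$. For a fixed cutoff, its feature vectors~\cite{kernel}, and the graph comparisons based on them, can therefore be reproduced classically with polynomial overhead.

\begin{rem}
The additive error is essential. For an undisplaced pure encoding, the meta-orbit $\{M,\Delta_1\}$ has probability $p(\bs0)c^M|\haf A|^2$, and we may choose $c\|A\|\le1/2$. Approximating the squared permanent of a real matrix within a constant factor is $\#\mathsf P$-hard~\cite{aa}. Hence a relative-error version of Theorem~\ref{thm:main}, or one with time polynomial in $\log(1/\e)$, would solve $\#\mathsf P$-hard problems.
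\end{rem}

\section{Beyond meta-orbits -- the orbit probabilities}\label{sec:orbits}

\subsection{Orbits with few collisions}

Say that an orbit has $b$ \emph{collisions} if exactly $b$ of its entries are at least $2$.

\begin{thm}\label{thm:few}
For a $K$-admissible state, the probability of an orbit with $N$ photons, entries at most $n$ and $b$ collisions can be estimated to additive error $\e$ in time $\poly(M,N)(n+2)^{O(b+L)}$.
\end{thm}
\begin{proof}
As before, assume that the state is $K$-bounded. Let $v_i=\one(n_i\ge2)$. On the orbit we have $\sum_iv_i=b$, so its probability is at most $(1-\la)^{-b}e^{-\la\bar v/2}$ by Corollary~\ref{cor:chernoff}(a). We can therefore output $0$ unless $\bar v=O(b+L)$.

For $|T|=b$, let $I_T$ indicate that the counts on $T$ are a permutation of the $b$ collision entries. The indicator of the orbit is
\[
\one(|\n|=N)\sum_{|T|=b}I_T\prod_{i\notin T}(1-v_i).
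\]
Apply Lemma~\ref{lem:euler} to each product, with $\delta=\la/4$. We have $I_T\le\prod_{i\in T}v_i$ and
\[
\sum_{|T|=b}\prod_{i\in T}v_i\prod_{i\notin T}(1+\delta v_i)\le\delta^{-b}\prod_i(1+2\delta v_i).
\]
So the expected error is at most $\delta^{-b-1}(1+\delta)^{-k}e^{\la\bar v}$, which is below $\e/2$ for some $k=O(b+L)$.

It remains to estimate $\sum_{|S|=b+m}\Phi(S)$ for $m\le k$, where
\[
\Phi(S)=\E\Big[\one(|\n|=N)\sum_{T\subseteq S,\,|T|=b}I_T\prod_{i\in S\setminus T}v_i\Big].
\]
With $\omega_i=v_i+1/M$ we have $0\le\Phi(S)\le2^{|S|}F(S)$. Both $\Phi(S)$ and $F(S)$ are linear combinations of at most $(n+2)^{|S|}$ quantities from Lemma~\ref{lem:local}(a), so they can be computed exactly. By~\eqref{eq:variance}, $e^{O(b+L)}$ runs of the estimator suffice.
\end{proof}

\subsection{Orbits in the presence of loss}

With a fixed loss, the number of collisions can be arbitrary. The analytic continuation below follows Barvinok's interpolation method~\cite{barvinok}, but it needs only an upper bound and no zero-free region.

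\begin{thm}\label{thm:lossy}
Fix $n$ and $0<\eta<1$. Let $\rho$ be any Gaussian state that has passed through loss of transmissivity at most $\eta$ in every mode. Then the probability of every orbit with entries at most $n$ can be estimated to additive error $\e$ in time $(2M)^{O(L)}$. The constant depends only on $n$ and $\eta$.
\end{thm}
\begin{proof}
Split the loss into two stages, the second being uniform with transmissivity $\theta=\sqrt\eta$. Apply Lemma~\ref{lem:loss} to the first stage and average over displacements. We may then assume that $\rho$ arises from a $K$-bounded state $\rho'$ by uniform loss $\theta$, with $K=1/(1-\theta)$. In particular, $\rho$ is also $K$-bounded.

The orbit is specified by the numbers of modes with $1,\dots,n$ photons. By Fourier inversion over $\mathbb Z_{M+1}^n$, its probability is an average, with unimodular coefficients, of $(M+1)^n$ numbers
\[
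\chi=\E\prod_if(n_i),\qquad f(0)=1,\quad|f(j)|=1\ \ (j\le n),\quad f(j)=0\ \ (j>n).
\]
It suffices to compute each $\chi$ within $\e$. Put $Y_i=f(n_i)-1$ and $W=\sum_i\E|Y_i|^2$. We can compute $W$ exactly.

\emph{If $W$ is large, then $\chi$ is small.} Let $\E'$ refer to the counts $n_i'$ of $\rho'$, and let $g(m)$ be the mean of $f$ under the binomial distribution $\mathrm{Bin}(m,\theta)$. Then $\chi=\E'\prod_ig(n_i')$. We claim that
\begin{equation}\label{eq:binomial}
1-\re g(m)\le B\,(1-|g(m)|)
\end{equation}
for a constant $B=B(n,\theta)$.

For $m$ above some $m_0(n,\theta)$ we have $|g(m)|\le1/2$, and $B=3$ works. For $m\le m_0$, write $g(m)=u|g(m)|$ with $|u|=1$. Then $1-|g(m)|$ is the binomial mean of the nonnegative function $1-\re(\bar uf)$. Keeping only the outcome $0$ gives $1-|g(m)|\ge(1-\theta)^{m_0}(1-\re u)$. Since $1-\re g\le(1-|g|)+(1-\re u)$, this proves~\eqref{eq:binomial}.

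Now $|Y_i|^2\le2(1-\re f(n_i))$, so $W\le2B\sum_i\E'(1-|g(n_i')|)$. Corollary~\ref{cor:chernoff}(a) for $\rho'$ gives
\[
|\chi|\le\E'\prod_i|g(n_i')|\le e^{-\la W/(4B)}.
\]
We can therefore output $0$ unless $W=O(L)$.

\emph{If $W=O(L)$, we interpolate.} Consider the entire function
\[
\Psi(t)=e^{-t\sum_i\E Y_i}\ \E\prod_i(1+tY_i).
\]
Since $\re Y_i\le0$, we have $\chi=e^{\sum_i\E Y_i}\Psi(1)$ with a known prefactor of modulus at most one.

Let $\delta=\la/20$ and $t=\tau+\zeta$, where $\tau\in[0,1]$ and $|\zeta|\le\delta$. Since $|1+\tau Y_i|\le1$, expanding the square gives $|1+tY_i|^2\le1+2Z_i$, where
\[
Z_i=\re(\zeta Y_i)+2\delta|Y_i|^2,\qquad|Z_i|\le5\delta|Y_i|\le\la/2.
\]
Hence $|1+tY_i|\le1+Z_i$. Corollary~\ref{cor:chernoff}(b), together with $2\delta+50\delta^2/\la\le1$, gives
\[
\E\prod_i|1+tY_i|\le\exp\Big(W+\sum_i\re(\zeta\,\E Y_i)\Big).
\]
Since $|f|\in\{0,1\}$, we also have $-\re Y_i\le|Y_i|^2$. It follows that $|\Psi(t)|\le e^{2W}$ whenever $t$ is within distance $\delta$ of $[0,1]$.

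Put $\alpha=\delta/4$, $r=1-e^{-1-1/\alpha}$ and $t(y)=-\alpha\ln(1-ry)$. On the unit disc,
\[
-\alpha\le\re t(y)\le1+\alpha,\qquad|\operatorname{Im}t(y)|\le\pi\alpha/2,
\]
so $|\Psi(t(y))|\le e^{2W}$ there. Also $t(0)=0$, and $t(y_*)=1$ at the constant $y_*=(1-e^{-1/\alpha})/r<1$. By Cauchy's estimate, the Taylor polynomial of $\Psi(t(y))$ of some degree $k=O(L)$ approximates $\Psi(1)$ within $\e$ at $y_*$. Its coefficients are determined by the numbers $\E\,e_m(Y_1,\dots,Y_M)$ with $m\le k$. We compute these by enumerating at most $(2M)^k$ sets of modes and applying Lemma~\ref{lem:local}(a).
\end{proof}

\section{Conclusions}

The prism duality holds for arbitrary photon-number weights, and its reduced form evaluates any statistic supported on a few modes. A dimension-free inequality shows that such terms determine every meta-orbit probability and normalized DGBS coefficient to sampling accuracy, and Knuth's estimator sums them efficiently. With bounded squeezing or a fixed loss, meta-orbit features with a fixed cutoff therefore offer at most a polynomial quantum advantage, on any graph.

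The results are asymptotic, and their exponents grow with $K$. They do not give a sampler for click patterns. Three cases remain open: removing the factor $\log\log(1/\e)$ for growing cutoffs, handling squeezing that diverges while the loss vanishes, and estimating lossless orbits with many collisions.

\end{document}
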